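# A short proof of the long-term stability of the bootstrap particle filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douc, Moulines and Olsson proved that the asymptotic variance of the bootstrap particle filter is tight in time, under a local Doeblin condition and for stationary ergodic observations that need not come from the model. We prove their theorem from one elementary lemma about a single kernel and Birkhoff's ergodic theorem. The proof also lowers the threshold 2/3 in their hypothesis to 1/2. Two short complements show that 1/2 is optimal and that the initial law can be arbitrary.

## 1. The theorem

### Setting

Let $Q$ be a Markov kernel on a measurable space $(\mathsf X,\mathcal X)$ and let $g:\mathsf X\times\mathsf Y\to(0,\infty)$ be measurable. Let $(Y_k)_{k\in\mathbb Z}$ be a stationary $\mathsf Y$-valued sequence. We write $\|\cdot\|$ for the supremum norm and $\operatorname{osc}h=\sup h-\inf h$. Put

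$$L\langle y\rangle(x,dx')=g(x,y)\,Q(x,dx'),\qquad L\langle y_1,\dots,y_m\rangle=L\langle y_1\rangle\cdots L\langle y_m\rangle ,$$

and $L_{k,n}=L\langle Y_k,\dots,Y_{n-1}\rangle$, with $L_{n,n}$ the identity. For an initial law $\chi$, the predictor and the filter are

$$\phi_n=\frac{\chi L_{0,n}}{\chi L_{0,n}1},\qquad \hat\phi_nh=\frac{\phi_n(g_nh)}{\phi_ng_n},\qquad\text{where } g_n=g(\cdot,Y_n).$$

For bounded measurable $h$, the asymptotic variances of their bootstrap particle approximations [5, 9] are

$$\sigma_n^2(h)=\sum_{k=0}^n\phi_k(\psi_{k,n}^2),\qquad \psi_{k,n}=\frac{L_{k,n}(h-\phi_nh)}{\phi_kL_{k,n}1},\tag{1}$$

$$\hat\sigma_n^2(h)=\sigma_n^2\!\left(\frac{g_n\,(h-\hat\phi_nh)}{\phi_ng_n}\right).\tag{2}$$

We take (1) and (2) as definitions.

Fix an integer $r\ge1$ and a measurable set $K\subset\mathsf Y^r$, and write $Z_k=(Y_k,\dots,Y_{k+r-1})$. We assume the following.

**(H1)** The sequence $(Z_{ir})_{i\in\mathbb Z}$ is ergodic, and $\mathbb P(Z_0\in K)>1/2$.

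**(H2)** For every $\eta>0$ there are $C\in\mathcal X$ and $\varepsilon\in(0,1)$ such that, for every $z\in K$,

$$L\langle z\rangle1\le\eta\,\|L\langle z\rangle1\|<\infty\quad\text{on }C^c,\tag{3}$$

and, for some measurable function $\alpha_z\ge0$ and probability measure $\nu_z$,

$$\alpha_z(x)\nu_z(E)\le L\langle z\rangle(x,E\cap C)\le\varepsilon^{-1}\alpha_z(x)\nu_z(E)\qquad(x\in C,\ E\in\mathcal X).\tag{4}$$

**(H3)** We have $\mathbb E\ln^+\|g_0\|<\infty$. For some nonempty $D\in\mathcal X$, the function $d(z)=\inf_{x\in D}L\langle z\rangle(x,D)$ satisfies $\mathbb E\ln^-d(Z_0)<\infty$.

As in [9], the supremum and infimum in (H3) are understood to be measurable.

**Theorem.** *Assume (H1)–(H3) and let $\chi$ be any initial law. There are an a.s. finite random variable $\Gamma$ and a stationary sequence $(T_n)$ of a.s. finite random variables such that, almost surely, for all $n\ge0$ and all bounded measurable $h$,*

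$$\max\{\sigma_n^2(h),\hat\sigma_n^2(h)\}\le\Gamma\,T_n\,(\operatorname{osc}h)^2 .$$

*In particular, the sequences $(\sigma_n^2(h))_n$ and $(\hat\sigma_n^2(h))_n$ are tight.*

### Previous results

Tightness is the main result of Douc, Moulines and Olsson [9, Theorems 10 and 11]. Their assumptions (A1)–(A2) imply (H1)–(H3). In their notation, take $\alpha_z=\epsilon^-_C\langle z\rangle\varphi_C\langle z\rangle$ and any positive $\varepsilon<\inf_K\epsilon_C^-/\epsilon_C^+$. They require $\mathbb P(Z_0\in K)>2/3$, and they restrict the initial law by the condition

$$\mathbb E\ln^-\chi L_{0,\ell}1_D<\infty\qquad(0\le \ell\le r).\tag{5}$$

Time-uniform variance bounds were obtained earlier by Del Moral and Guionnet [6] under strong mixing, and by Whiteley [13] under multiplicative drift conditions. Favetto [10] proved tightness under a different set of assumptions. Del Moral and Gerber [4] recently gave finite-sample bounds on noncompact spaces, for observation sequences that satisfy a uniform compatibility condition. These works use different hypotheses, and I know of no proof of the theorem of [9] other than the original one.

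That proof imports two substantial results from Douc and Moulines [8, Propositions 5 and 1]. The first is a coupling estimate. The second is the existence of a stationary, integrable limit of the predictive log-likelihood, together with a law of large numbers. The proof then establishes three exponential forgetting estimates [9, Proposition 16]. Finally it shows that three growth rates coincide, using Kingman's subadditive ergodic theorem [9, Lemma 17].

### What is new

Sections 2 and 3 are a complete proof of both theorems of [9], and the only result they quote, apart from Hölder's inequality, is Birkhoff's theorem. They use no limiting likelihood, entropy rate or subadditive theorem. Two observations make this possible.

1. With a fractional power of the likelihood as weight, forgetting becomes a one-step estimate that follows from Hölder's inequality.
2. The denominator in (1) is controlled by two scalar ratios. They obey the same affine recursion, one forward in time and one backward.

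Section 4 removes condition (5) and shows that the threshold 1/2 is optimal. It is not needed for the results of [9].

Several ingredients are borrowed. Taking two copies of the kernel and cancelling a rank-one part comes from [12, 7, 8], and is related to the exterior products of [1]. Identity (12) and the use of stationarity to obtain tightness come from [9]. The use of a weighted norm to get a one-step estimate is in the spirit of Hairer and Mattingly [11]. Drift inequalities for ratios occur in the theory of non-conservative semigroups [2], and the series solution of a random affine recursion is classical [3].

## 2. A lemma about one kernel

Fix $\eta,\varepsilon,s\in(0,1)$ with $1-\varepsilon^2\le\eta^s$, and put $\kappa=1/(\eta\varepsilon^2)$. For a finite measure $\mu$ with $\mu(D)>0$, and a bounded function $f\ge0$ with $\inf_Df>0$, define the scale-invariant ratios

$$u(\mu)=\frac{\mu(\mathsf X)}{\mu(D)},\qquad v(f)=\frac{\|f\|}{\inf_Df}.$$

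For a kernel $A$ on $\mathsf X$, let $\bar A=A\otimes A$ be the product kernel on $\mathsf X^2$. A function $\Delta$ on $\mathsf X^2$ is antisymmetric if $\Delta(x,x')=-\Delta(x',x)$. In that case $\bar A\Delta$ is antisymmetric too.

**Lemma.** *Let $A,M,R$ be nonnegative kernels, where $R(x,\cdot)=\alpha(x)\nu$ has rank at most one. Suppose that $0<a\le1$, $b\ge\eta$ and*

$$\varepsilon M\le R\le M\le A,\qquad A1\le1,\qquad(A-M)1\le b,\qquad A1_D\ge a1_D .$$

*Put $\rho=3b/a^2$. Then:*

*(a) $u(\mu A)\le\rho\,(u(\mu)+\kappa)$.*

*(b) $v(Af)\le\rho\,(v(f)+\kappa)$.*

*(c) If $\Delta$ is antisymmetric and $|\Delta|\le wF^{1-s}$, for a constant $w$ and a bounded function $F\ge0$, then $|\bar A\Delta|\le w\,(3b)^s(\bar AF)^{1-s}$.*

*Proof.* The kernel $N=\bar A-\bar M$ is nonnegative, and

$$N1\le2b,\qquad\varepsilon^2\bar M\le\bar R\le\bar M,\qquad\varepsilon^{-2}a^{-2}\le\kappa\rho.\tag{6}$$

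Let $x\in D$. Apply $\bar A\le N+\varepsilon^{-2}\bar R$ to the function $f\otimes1_D$ and integrate against $\mu\otimes\delta_x$:

$$\mu Af\cdot A1_D(x)\le2b\,\mu(\mathsf X)\|f\|+\varepsilon^{-2}\,\mu Rf\cdot R1_D(x).$$

Since $R$ has rank at most one, $\mu Rf\cdot R1_D(x)=\mu R1_D\cdot Rf(x)\le\mu A(D)\,Af(x)$. Taking the infimum over $x\in D$ gives

$$a\,\mu Af\le2b\,\mu(\mathsf X)\|f\|+\varepsilon^{-2}\,\mu A(D)\,\inf_DAf .$$

For (a), take $f=1$ and divide by $a\,\mu A(D)\ge a^2\mu(D)$. For (b), take the supremum over Dirac masses $\mu$ and divide by $a\inf_DAf\ge a^2\inf_Df$. We obtain

$$u(\mu A)\le\frac{2b}{a^2}\,u(\mu)+\frac1{\varepsilon^2a},\qquad v(Af)\le\frac{2b}{a^2}\,v(f)+\frac1{\varepsilon^2a},$$

and (6) gives (a) and (b).

For (c), we may take $w=1$. Antisymmetry gives $(\nu\otimes\nu)\Delta=0$, so $\bar R\Delta=0$ and $\bar A\Delta=(\bar M-\bar R)\Delta+N\Delta$. Also $0\le\bar M-\bar R\le(1-\varepsilon^2)\bar M\le b^s\bar M$. Hölder's inequality, first for the integrals and then for a sum of two terms, gives

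$$\begin{aligned}|\bar A\Delta|&\le b^s\bar M(F^{1-s})+N(F^{1-s})\\&\le b^s(\bar MF)^{1-s}+(2b)^s(NF)^{1-s}\\&\le(3b)^s(\bar AF)^{1-s}.\qquad\square\end{aligned}$$

## 3. Proof of the theorem

In this section we assume (5), as in [9]. We use it only through the fact that $\phi_\ell(D)>0$ a.s. for $0\le\ell<r$.

### Step 1. Choice of constants and blocks

Discard the values $y$ with $\|g(\cdot,y)\|=\infty$, which are a.s. never observed, and divide $g(\cdot,y)$ by $\max(1,\|g(\cdot,y)\|)$. This leaves $\phi_n$, (1) and (2) unchanged. It preserves (H2) after rescaling $\alpha_z$, and it preserves (H3) because $\mathbb E\ln^+\|g_0\|<\infty$. So we may assume that $g\le1$. Then $L_{k,n}1\le1$, and $\ln d(Z_0)$ is integrable.

Let $\gamma_k=1_K(Z_k)$. Since $\mathbb E\gamma_0>1/2$, we can fix $\eta\in(0,1)$ so small that

$$\xi_k=\tfrac12\ln3+(\gamma_k-\tfrac12)\ln\eta-2\ln d(Z_k)$$

has negative mean. Take $C$ and $\varepsilon$ from (H2), and then $s\in(0,1)$ so small that $1-\varepsilon^2\le\eta^s$.

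We claim that, almost surely, the Lemma applies to every $A_k=L_{k,k+2r}$, with

$$a_k=d(Z_k)\,d(Z_{k+r}),\qquad b_k=\eta^{\gamma_k+\gamma_{k+r}-1},\qquad\rho_k=3b_k/a_k^2=e^{\xi_k+\xi_{k+r}}.$$

Write $A_k=BB'$ with $B=L\langle Z_k\rangle$ and $B'=L\langle Z_{k+r}\rangle$. Clearly $A_k1_D\ge a_k1_D$. If $Z_k$ or $Z_{k+r}$ lies outside $K$, then $b_k\ge1$ and we take $M=R=0$. Otherwise $b_k=\eta$, and we take

$$Mf=1_C\,B(1_CB'f),\qquad Rf=1_C\,\alpha_{Z_k}\,\nu_{Z_k}(B'f).$$

Then (4) gives $\varepsilon M\le R\le M\le A_k$, and (3) gives

$$(A_k-M)1=1_{C^c}BB'1+1_CB(1_{C^c}B'1)\le\eta .$$

This proves the claim.

For integers $j\le k$, let $\pi_{j,k}$ be the product of the $\rho_i$ over those $i\in\{j,j+2r,j+4r,\dots\}$ with $i<k$. Define

$$U_k=\sum_{j=-\infty}^k\pi_{j,k},\qquad V_k=\sum_{j=k}^\infty\pi_{k,j},\qquad S_n=\sum_{k=-\infty}^n(U_kV_k)^4\,\pi_{k,n+1}^{2s}.$$

These are fixed functions of the shifted observation sequence, so $(U_n,V_n,S_n)$ is stationary. Since $\pi_{k,k}=1$, we have $U_k,V_k\ge1$.

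### Step 2. The three series converge almost surely

Put $\lambda=-\mathbb E\xi_0/(2r)>0$. Define $(W_i)_{i\in\mathbb Z}$ by $W_0=\dots=W_{r-1}=0$ and $W_{i+r}-W_i=\xi_i$. For each $\ell$, the sequence $(\xi_{\ell+ir})_{i\in\mathbb Z}$ is a factor of $(Z_{ir})_{i\in\mathbb Z}$ and is therefore ergodic. Birkhoff's theorem, in both time directions, gives

$$W_i=-2\lambda i+o(|i|)\qquad\text{a.s. as }|i|\to\infty .$$

Now $\ln\pi_{j,k}=W_{k'}-W_j$ for some $k'\in[k,k+2r)$. Put $\theta=s\lambda/16$. Then, for an a.s. finite $c_0$ and all $j\le k$,

$$\pi_{j,k}\le c_0\,e^{-2\lambda(k-j)+\theta(|j|+|k|)}\le c_0\,e^{-\lambda(k-j)+2\theta\min(|j|,|k|)}.$$

Hence $U_k,V_k\le c_0e^{2\theta|k|}/(1-e^{-\lambda})$, and $\pi_{k,1}=O(e^{-\lambda|k|})$ as $k\to-\infty$. The $k$th term of $S_0$ is thus $O(e^{(16\theta-2s\lambda)|k|})=O(e^{-s\lambda|k|})$. So $S_0$ is a.s. finite, and by stationarity so is every $S_n$.

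### Step 3. Iterating the Lemma

Fix $0\le k\le n$ and a function $h$ with $\operatorname{osc}h\le1$. Let $m$ be the last term of the progression $k,k+2r,k+4r,\dots$ that is at most $n$. Put $f_i=L_{i,n}1$.

*Part (a).* Since $\chi L_{0,\ell+r}1_D\ge d(Z_\ell)\,\chi L_{0,\ell}1_D$, we have $\phi_\ell(D)>0$ a.s. for all $\ell\ge0$. So $c_1=\kappa+\max_{0\le\ell<2r}u(\phi_\ell)$ is a.s. finite. The Lemma gives $u(\phi_{i+2r})\le\rho_i(u(\phi_i)+\kappa)$. Iterating forward from $\ell=k\bmod2r$,

$$u(\phi_k)\le\pi_{\ell,k}\,u(\phi_\ell)+\kappa U_k\le c_1U_k.\tag{7}$$

*Part (b).* Since $n<m+2r$, we have $1\ge f_m\ge A_m1\ge a_m1_D$. So $v(f_m)\le1/a_m\le\kappa\rho_m$. Iterating backward from $m$,

$$v(f_k)\le\kappa\,(\rho_k+\rho_k\rho_{k+2r}+\dots+\rho_k\rho_{k+2r}\cdots\rho_m)\le\kappa V_k.\tag{8}$$

Because $\phi_kf_k\ge\phi_k(D)\inf_Df_k$, (7) and (8) give, with $c=\kappa c_1$,

$$H_{k,n}:=\frac{\|L_{k,n}1\|}{\phi_kL_{k,n}1}\le u(\phi_k)\,v(f_k)\le c\,U_kV_k.\tag{9}$$

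*Part (c).* Let $\Delta(x,x')=h(x)-h(x')$, $\Delta_i=\bar L_{i,n}\Delta$ and $F_i=\bar L_{i,n}1=f_i\otimes f_i$. Each $\Delta_i$ is antisymmetric, and $|\Delta_m|\le F_m\le F_m^{1-s}$. Iterating backward from $m$,

$$|\Delta_k|\le\Big(\prod_{i=k,\,k+2r,\,\dots,\,m-2r}3b_i\Big)^{s}F_k^{1-s}.\tag{10}$$

We have $F_k\le\|f_k\|^2$ and $\|f_k\|\ge a_ka_{k+2r}\cdots a_m$. Also $a_m^{-2}\le\kappa\rho_m$ by (6). Therefore (10) gives

$$\frac{\|\Delta_k\|}{\|f_k\|^2}\le\big(\rho_k\rho_{k+2r}\cdots\rho_{m-2r}\,a_m^{-2}\big)^s\le(\kappa\,\pi_{k,n+1})^s.\tag{11}$$

### Step 4. Conclusion

We have $\Delta_k(x,x')=L_{k,n}h(x)f_k(x')-f_k(x)L_{k,n}h(x')$ and $\phi_nh=\phi_kL_{k,n}h/\phi_kf_k$. Hence

$$\psi_{k,n}(x)=\frac1{(\phi_kf_k)^2}\int\Delta_k(x,x')\,\phi_k(dx').\tag{12}$$

By (9) and (11), $\|\psi_{k,n}\|\le(c\,U_kV_k)^2(\kappa\,\pi_{k,n+1})^s$. Square, sum over $k$ and rescale $h$ to obtain

$$\sigma_n^2(h)\le c^4\kappa^{2s}S_n\,(\operatorname{osc}h)^2$$

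for every bounded $h$ simultaneously.

Since $g_n=L_{n,n+1}1$ and $\inf h\le\hat\phi_nh\le\sup h$, the function to which $\sigma_n^2$ is applied in (2) has oscillation at most $H_{n,n+1}\operatorname{osc}h\le c\,U_nV_n\operatorname{osc}h$. So the bound in the theorem holds with

$$\Gamma=c^6\kappa^{2s},\qquad T_n=(U_nV_n)^2S_n .$$

Finally, $\mathbb P(\Gamma T_n>t^2)\le\mathbb P(\Gamma>t)+\mathbb P(T_0>t)$. The right side does not depend on $n$ and tends to $0$ as $t\to\infty$. This proves tightness. $\square$

## 4. Two complements

### 4.1. Arbitrary initial laws

Condition (5) was used only to obtain (9). We now prove (9) for any $\chi$, with a different a.s. finite $c$. This completes the proof of the theorem as stated. We keep the normalization $g\le1$.

First, $Q^r(x,D)>0$ for every $x$. To see this, choose $z\in K$ with $d(z)>0$ and put $B=L\langle z\rangle$. The function $B1$ is everywhere positive, and it is at least $d(z)$ on $D$. By (3), the set $C$ that (H2) provides for a value $\eta'$ contains $\{B1>\eta'\}$. So for small $\eta'$ we have $D\cup\{x\}\subset C$ and $B(x,C)>0$.

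The upper bound in (4), used at $x$ and at a point of $D$, gives $\alpha_z(x)>0$ and $\nu_z(D)>0$. The lower bound then gives $B(x,D)>0$, and hence $Q^r(x,D)>0$.

Since $g>0$, the measure $\phi_k$ is equivalent to $\chi Q^k$. Thus $\phi_k(D)>0$ for all $k\ge r$. Starting the iteration (7) from $\ell\in[r,3r)$ proves (9) for $k\ge r$, with some a.s. finite $c\ge1$.

Now let $k<r$ and put $q=\chi L_{0,r}1>0$, so that $\phi_kL_{k,r}1\ge q$. If $n\le r$, then $H_{k,n}\le1/q$. If $n>r$, then $\|f_k\|\le\|f_r\|$ and $\phi_kf_k\ge q\,\phi_rf_r$, so $H_{k,n}\le H_{r,n}/q$. As $U_kV_k\ge1$, (9) holds for all $k$ once $c$ is replaced by $c\,U_rV_r/q$. $\square$

### 4.2. The threshold 1/2 is optimal

**Proposition.** *There is a model that satisfies (H1)–(H3) and (5), except that $\mathbb P(Z_0\in K)=1/2$, and for which $\sigma_n^2(h)\to\infty$ a.s. for some bounded $h$.*

*Proof.* Let $\mathsf X=\{0,1\}\times(\mathbb Z\setminus\{0\})$, $\mathsf Y=\{0,1\}$ and $\beta_j=2^{-|j|}$. Set

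$$\chi(i,j)=\tfrac12\,3^{-|j|},\qquad Q((i,j),\cdot)=(1-\beta_j)\,\delta_{(1-i,j)}+\beta_j\chi,$$

and let $g((i,j),y)$ equal $1-\beta_j$ if $y=i$, and $\beta_j$ otherwise. Let $Y_n=Y_0+n\bmod2$ with $Y_0$ uniform. This sequence is stationary and ergodic. Take $r=1$ and $K=\{0\}$.

Conditions (H3) and (5) hold with $D$ any singleton. For (H2), choose an integer $J\ge1$ with $2^{-J}\le\eta$, and let $C=\{i=0\}\cup\{|j|\le J\}$. Then (3) holds because $\|g(\cdot,0)\|=1$. The points $(i,j)$ and $(1-i,j)$ both lie in $C$ only when $|j|\le J$. So for $(i,j)\in C$,

$$\beta_j\,\chi(E\cap C)\le Q((i,j),E\cap C)\le(1+2\cdot6^J)\,\beta_j\,\chi(E\cap C),$$

which gives (4).

Let $h(i,j)=\operatorname{sign}j$. The model is invariant under $j\mapsto-j$, so $\chi L_{k,n}h=0$ for all $k\le n$. Thus $\phi_nh=0$ and $|L_{0,n}h(Y_0,j)|=(1-\beta_j)^{2n}$. For $n\ge1$ and $j=\lceil\log_2(4n)\rceil$, this is at least $1/2$. Hence

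$$\chi\big((L_{0,n}h)^2\big)\ge\tfrac1{24}\,(4n)^{-\log_23}.$$

Next, $p_n=\chi L_{0,n}1$ is the probability that the chain reaches time $n$ when it is killed at each time $k$ with probability $1-g_k$. Split its life into runs, each starting with a fresh draw from $\chi$. Whenever a run starts, its expected length is at most $\sum_{i,j}\chi(i,j)/\beta_j=4$, and the chain is killed at the first step of the run with probability $1/2$. So the expected number of runs is at most $2$, and $\sum_np_n\le8$. Since $p_n$ is nonincreasing, $p_n\le8/n$.

The term $k=0$ of (1) equals $\chi((L_{0,n}h)^2)/p_n^2$. It is therefore at least a positive constant times $n^{2-\log_23}$, which tends to infinity. $\square$
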